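\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title[The L'vov-Kaplansky conjecture in degree three]{A short proof of the L'vov-Kaplansky conjecture in degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Vitas says that, over an algebraically closed field $K$ of characteristic $0$, the values of a multilinear polynomial of degree three on $M_n(K)$ form a vector space. We give a short, self-contained proof by elementary linear algebra. The argument extends to every field with at least $n$ elements.
\end{abstract}

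\maketitle

\section{Introduction}

A \emph{multilinear polynomial} of degree $m$ over a field $K$ is a linear combination of the products $x_{\sigma(1)}\cdots x_{\sigma(m)}$, $\sigma\in S_m$, of $m$ noncommuting variables. The \emph{image} $f(M_n(K))$ of such a polynomial $f$ is the set of values that it takes on $n\times n$ matrices over $K$. Every scalar multiple of a value is again a value, and so is every matrix similar to a value. Whether the same holds for sums of values is an old problem \cite[Question 1.98]{Dn}.

\begin{conjecture}[L'vov-Kaplansky]
The set $f(M_n(K))$ is a linear subspace of $M_n(K)$ for every field $K$, every $n$, and every multilinear polynomial $f$ over $K$.
\end{conjecture}

Kanel-Belov, Malev, and Rowen \cite{KBMR} settled the case $n=2$ over quadratically closed fields. In degree two, the conjecture amounts to the theorem of Shoda, Albert, and Muckenhoupt \cite{Sh,AM} that traceless matrices are commutators. In degree three, Mesyan \cite{Me} showed that traceless matrices are values of every non-zero $f$ when $|K|\geq n$, and Khurana and Lam \cite{KL} treated $xyz-zyx$. Dykema and Klep \cite{DK} handled all complex polynomials of this degree for even $n$ and for $n<17$. Recently, Vitas \cite{Vi2} proved the conjecture over $\mathbb C$ when $n$ is sufficiently large in terms of the degree.

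Our subject is the following earlier theorem of Vitas \cite{Vi}, which has no restriction on $n$.

\begin{mainthm}\label{main}
Suppose that $K$ is algebraically closed and has characteristic $0$. Then $f(M_n(K))$ is a vector space for all $n\geq1$ and all multilinear $f\in K\langle x,y,z\rangle$ of degree three.
\end{mainthm}

The proof in \cite{Vi} realizes Jordan normal forms as values of $f$. It analyzes the determinants of certain cyclic linear systems, and then solves case by case the resulting equations in the coefficients of $f$ and roots of unity. Some matrix sizes and polynomials are left over, and for these it relies on \cite{KBMR,Me,KL} and on the computer-assisted case $n=3$ of \cite{DK}. The proof below needs no determinants, uses none of these results, and treats all $n\geq2$ at once. With a little more work it applies to every field with at least $n$ elements (Theorem \ref{general}), and so it also covers the results of \cite{Vi} in positive characteristic.

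Here is the idea. In the essential case we can arrange that $f(1,y,z)$ is the commutator $[y,z]=yz-zy$. If $Y$ is diagonal with distinct diagonal entries, then $f(I,Y,Z)=[Y,Z]$ runs through all matrices with zero diagonal, and every non-scalar traceless matrix is similar to one of these. This is the classical argument for commutators. To reach a non-zero trace, we \emph{change one entry of $I$} and consider
\[
Z\mapsto f(I+sE_{12},Y,Z),
\]
where $E_{ij}$ denote the matrix units. The linear system for $Z$ is now triangular instead of diagonal, and $s$ controls the trace. For example, if $f=xyz-zyx$ and $n=2$, then
\[
f\left(\begin{bmatrix}1&s\\0&1\end{bmatrix},
\begin{bmatrix}0&0\\0&1\end{bmatrix},
\begin{bmatrix}0&t\\1&0\end{bmatrix}\right)
=\begin{bmatrix}s&-t\\1&0\end{bmatrix}
\]
is an arbitrary companion matrix. This perturbation is the new step; the sources of the other ingredients are given where they are used.

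Section \ref{key sec} deals with non-scalar matrices. Section \ref{thm sec} adds the scalar ones and completes the proof.

\section{Key Proposition}\label{key sec}

Let $K$ be a field and let $n\geq2$. We begin with Fillmore's theorem on prescribed diagonals \cite{Fi}, in a form that also fixes one off-diagonal entry. The proof by two changes of basis follows an idea of Borobia \cite{Bo}.

\begin{lemma}\label{diagonal}
Let $A\in M_n(K)$ be non-scalar, and let $D=\diag(d_1,\ldots,d_n)$ have the same trace as $A$. Then $A$ is similar to a matrix whose diagonal is that of $D$ and whose $(2,1)$ entry is $1$.
\end{lemma}

\begin{proof}
As $A$ is non-scalar, there is a vector $v_1$ such that $v_1$ and $Av_1$ are linearly independent. Extend them to a basis $v_1,Av_1,v_3,\ldots,v_n$ and put $v_2=Av_1-(v_3+\cdots+v_n)$. Then $v_1,\ldots,v_n$ is a basis with
\[
Av_1=v_2+\cdots+v_n.
\]
Let $(a_{ij})$ be the matrix of $A$ in this basis, and pass to the basis
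\[
w_1=v_1,\qquad w_j=v_j+(d_j-a_{jj})v_1\quad(j\geq2).
\]
This changes only the first coordinate of any vector. Hence the second coordinate of $Aw_1$ is $1$, and for $j\geq2$ the $j$-th coordinate of $Aw_j=Av_j+(d_j-a_{jj})Av_1$ is $d_j$. The trace forces the first diagonal entry to be $d_1$.
\end{proof}

From now on, we write
\[
f=\lambda_1xyz+\lambda_2yzx+\lambda_3zxy+\mu_1zyx+\mu_2xzy+\mu_3yxz
\]
and set $\lambda=\lambda_1+\lambda_2+\lambda_3$ and $\mu=\mu_1+\mu_2+\mu_3$. Since
\begin{equation}\label{trace}
\tr f(X,Y,Z)=\lambda\tr(XYZ)+\mu\tr(XZY),
\end{equation}
the image of $f$ is contained in the vector space
\[
V=\begin{cases}
{\rm sl}_n(K)&\text{if }\lambda=\mu=0,\\
M_n(K)&\text{otherwise,}
\end{cases}
\]
where ${\rm sl}_n(K)$ consists of the traceless matrices. Neither the image nor $V$ changes if we permute the variables or multiply $f$ by a non-zero scalar.

\begin{proposition}\label{key}
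If $f\neq0$ and $|K|\geq n$, then every non-scalar matrix $A\in V$ is a value of $f$.
\end{proposition}

The division into cases below, and the treatment of the second case, are due to Mesyan \cite[proof of Theorem 13]{Me}.

\begin{proof}
Since $f(I,I,Z)=(\lambda+\mu)Z$, we may assume that $\mu=-\lambda$. Then
\begin{equation}\label{units}
\begin{aligned}
f(1,y,z)&=(\lambda_1+\lambda_2+\mu_3)[y,z],\\
f(x,1,z)&=(\lambda_2+\lambda_3+\mu_1)[z,x],\\
f(x,y,1)&=(\lambda_3+\lambda_1+\mu_2)[x,y].
\end{aligned}
\end{equation}
Fix $Y=\diag(y_1,\ldots,y_n)$ with distinct $y_i$, where $y_1=0$ and $y_2=1$. Note that $[Y,E_{ij}]=(y_i-y_j)E_{ij}$.

\smallskip
\emph{Case 1: one of the polynomials \eqref{units} is non-zero.}
After permuting the variables and scaling, we have $f(1,y,z)=[y,z]$. As $A\in V$, there is an $s\in K$ with $s\lambda=\tr A$. Consider the linear map
\[
L(Z)=f(I+sE_{12},Y,Z)=[Y,Z]+sf(E_{12},Y,Z).
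\]
Multiplication by $Y$ on either side only rescales a matrix unit, so
\begin{equation}\label{span}
f(E_{12},Y,E_{ij})\in K\,E_{12}E_{ij}+K\,E_{ij}E_{12}.
\end{equation}
In particular, $D=sf(E_{12},Y,E_{21})$ is diagonal. Using \eqref{trace}, we get
\[
L(E_{21})=E_{21}+D,\qquad \tr D=s\lambda\tr(E_{12}[Y,E_{21}])=s\lambda=\tr A.
\]

Let $U$ be the span of the off-diagonal matrix units other than $E_{21}$. For $E_{ij}\in U$, the only non-zero products that can occur on the right of \eqref{span} are
\[
E_{12}E_{2j}=E_{1j}\quad(j\geq3)\qquad\text{and}\qquad E_{i1}E_{12}=E_{i2}\quad(i\geq3).
\]
They lie in $U$, and in both the column index minus the row index has increased by one. Thus $L$ maps $U$ into itself, and if we order the units $E_{ij}\in U$ by $j-i$, the matrix of $L|_U$ is triangular with diagonal entries $y_i-y_j\neq0$. Therefore $L(U)=U$, and
\[
L(E_{21}+U)=E_{21}+D+U.
\]
This set consists of values of $f$, and by Lemma \ref{diagonal} it contains a matrix similar to $A$.

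\smallskip
\emph{Case 2: all the polynomials \eqref{units} are zero.}
The three coefficients in \eqref{units} add up to $2\lambda+\mu=\lambda$. Hence $\lambda=\mu=0$, and their vanishing now says that $\mu_i=\lambda_i$ for all $i$. Since $f\neq0$, we may permute the variables cyclically and scale so that $\lambda_2=-1$. Then $\lambda_1+\lambda_3=1$ and
\[
f(y,y,z)=y^2z-2yzy+zy^2=[y,[y,z]].
\]
So $f(Y,Y,E_{ij})=(y_i-y_j)^2E_{ij}$, and every matrix with zero diagonal has the form $f(Y,Y,Z)$. As $A\in V={\rm sl}_n(K)$, Lemma \ref{diagonal} with $D=0$ shows that $A$ is similar to such a matrix.
\end{proof}

\section{Main Theorem}\label{thm sec}

Only scalar matrices remain. For them, one evaluation at the clock and shift matrices is enough. These matrices were brought to the problem by Dykema and Klep, and an evaluation of this kind appears in \cite[Section 3.1]{DK}.

\begin{proof}[Proof of Theorem \ref{main}]
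The cases $f=0$ and $n=1$ are clear, and $f$ is surjective if $\lambda+\mu\neq0$. So let $f\neq0$, $n\geq2$, and $\mu=-\lambda$. We claim that the image of $f$ is $V$. By Proposition \ref{key}, it suffices to show that the scalar matrices in $V$ are values. If $\lambda=0$, the only such matrix is $0$.

Let $\lambda\neq0$, and let $\omega\in K$ be a primitive $n$-th root of unity. Define invertible matrices $X,Y,Z$ by
\[
Xe_i=\omega^ie_i,\qquad Ye_i=e_{i-1},\qquad Z=(XY)^{-1},
\]
where the standard basis vectors $e_i$ are indexed modulo $n$. Then $YX=\omega XY$, so $XYZ=I$ and $YXZ=\omega I$. Rotating the factors of a product of invertible matrices cyclically gives a similar matrix, and hence does not change these two scalar products. It follows that
\[
f(X,Y,Z)=(\lambda+\mu\omega)I=\lambda(1-\omega)I\neq0.
\]
Thus all scalar matrices are values of $f$.
\end{proof}

We finish with an extension to other fields. Proposition \ref{key} is already general enough, so we only have to obtain $I$ without roots of unity. We do this with a non-cyclic variant of a substitution from \cite[Section 2]{Vi}.

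\begin{theorem}\label{general}
Let $n\geq2$, let $K$ be any field with at least $n$ elements, and let $f\in K\langle x,y,z\rangle$ be a non-zero multilinear polynomial of degree three. Then $f(M_n(K))$ equals ${\rm sl}_n(K)$ if $\lambda=\mu=0$, and equals $M_n(K)$ otherwise.
\end{theorem}

\begin{proof}
As before, we may assume that $\mu=-\lambda$, and we need only show that $I$ is a value whenever $I\in V$. Define a linear map $\varphi=(\varphi_1,\varphi_2)\colon K^2\to K^2$ by
\[
\varphi(a,b)=a(\lambda_1+\lambda_2,\ \lambda_3)+b(\mu_3,\ \mu_1+\mu_2).
\]
For the $k\times k$ matrices
\[
X=\diag(x_1,\ldots,x_k),\qquad Y=\sum_{i=1}^{k-1}E_{i,i+1},\qquad Z=\sum_{i=1}^{k-1}z_iE_{i+1,i},
\]
multiplying out the six monomials gives
\begin{equation}\label{shift}
f(X,Y,Z)=\sum_{i=1}^{k-1}z_i\bigl(\varphi_1(x_i,x_{i+1})E_{ii}+\varphi_2(x_i,x_{i+1})E_{i+1,i+1}\bigr).
\end{equation}

Suppose first that $\lambda=0$. After permuting the variables and scaling, we have $\mu_3=1$, and then $\varphi(a,b)=(b-\lambda_3a)(1,-1)$. Take $k=n$, $x_1=0$, and $x_{i+1}=\lambda_3x_i+1$. Then \eqref{shift} equals $\sum_i z_i(E_{ii}-E_{i+1,i+1})$, which is an arbitrary traceless diagonal matrix. This includes $I$ if $I\in V$.

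Now suppose that $\lambda\neq0$. We are then in Case 1 of the proof of Proposition \ref{key}, and may assume that $f(1,y,z)=[y,z]$. Thus $\varphi(1,1)=(1,-1)$, whereas the coordinates of $\varphi(1,0)$ have sum $\lambda\neq0$. Hence $\varphi$ is bijective, and \eqref{shift} with $k=2$ shows that $I_2$ is a value of $f$ on $M_2(K)$. This settles $n=2$.

Let $n\geq3$, so that $|K|\geq3$. For $t\in K$, write
\[
(1,t)=\varphi(a,b)\qquad\text{and}\qquad(1-t,1)=\varphi(c,d).
\]
Here $b$ and $c$ are affine functions of $t$. Neither is identically zero, because the vectors $(1,t)$ span $K^2$, as do the vectors $(1-t,1)$. Each therefore has at most one zero, and we can choose $t$ with $bc\neq0$. For $k=3$, $X=\diag(a/b,1,d/c)$, $z_1=b$, and $z_2=c$, formula \eqref{shift} gives
\[
\diag(1,t,0)+\diag(0,1-t,1)=I_3.
\]
Finally, $n$ is a sum of twos and threes, so $I_n$ is a value of $f$ at block diagonal matrices.
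\end{proof}

\end{document}
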